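# The temporal factorization at the maximum for positive self-similar Markov processes with two-sided jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidmar computed the conditional Wiener–Hopf factors of the absorption time of a spectrally negative positive self-similar Markov process. We remove the assumption on the jumps. For every such process with finite supremum, we determine the joint law of the supremum, its time, the jumps into and out of it, the remaining lifetime, and the position before absorption. Under a mild growth condition, each factor is a ratio of two explicit Fredholm determinants. When one Wiener–Hopf factor is rational, the factors are ratios of power series with closed-form coefficients. The simplest case recovers Vidmar's theorem and answers his open question on the jump at absorption.

## 1. Introduction

### Setting

Let $X$ be a real Lévy process started at $0$, with Lévy measure $\nu$, running supremum $\overline X$ and running infimum $\underline X$. Let $\zeta$ be an independent exponential time of rate $p\ge0$. Our only standing assumption is that $p>0$ or $X_t\to-\infty$.

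Fix $\alpha,y_0>0$. The associated positive self-similar Markov process (pssMp) $Y$ takes the value $y_0e^{X_t}$ at time $y_0^\alpha\int_0^te^{\alpha X_u}du$, for $t<\zeta$. It is absorbed at $0$ at time $T_0=y_0^\alpha\int_0^\zeta e^{\alpha X_u}du$. By Lamperti's theorem [7], this gives all nonconstant pssMp absorbed at $0$ whose supremum $\overline Y$ is finite.

Put $S=\sup_{t<\zeta}X_t$ and $g=\sup\{t<\zeta:X_t=\overline X_t\}$. With $X_{0-}=0$, set
$$A=\int_0^ge^{-\alpha(S-X_t)}dt,\qquad B=\int_g^\zeta e^{-\alpha(S-X_t)}dt,$$
$$\Delta_A=S-X_{g-},\qquad \Delta_B=S-X_g,\qquad R=S-X_\zeta .$$
When $p=0$, expressions containing $sR$ or $sX_\zeta$ are used only with $s=0$, and that term is omitted.

Let $L$ be the last time $Y$ is at its supremum, and $J$ the multiplicative jump out of the supremum, as in [16]. Then
$$\overline Y=y_0e^S,\quad L=\overline Y^\alpha A,\quad T_0-L=\overline Y^\alpha B,\quad J=e^{-\Delta_B},\quad Y_{L-}=\overline Ye^{-\Delta_A},\quad Y_{T_0-}=\overline Ye^{-R}.$$

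We use two classical facts ([1, Chapter VI], [4], [6, Chapter 6]). For $p=0$ they follow by letting $p\downarrow0$.

**Splitting.** The triples $(A,S,\Delta_A)$ and $(B,R,\Delta_B)$ are independent.

**Wiener–Hopf factorization.** Let $U_+$ be the law of $S$, and let $U_-(dv)=\int_0^\infty e^{-pt}\,\mathbb P(\overline X_t-X_t\in dv)\,dt$. Then
$$\int_0^\infty e^{-pt}\,\mathbb P(\overline X_t\in du,\ \overline X_t-X_t\in dv)\,dt=U_+(du)\,U_-(dv).\tag{1}$$
The Laplace transforms of $U_\pm$ are $1/\phi_\pm$, where $\phi_\pm$ are Bernstein functions with $\phi_+(0)=1$ and $\phi_-(0)=p$. On the imaginary axis,
$$\Psi(z):=\log\mathbb Ee^{zX_1}-p=-\phi_+(-z)\phi_-(z).$$
We write $\chi(s)=\mathbb Ee^{-sR}$. Thus $\chi(0)=1$, and $\chi(s)=p/\phi_-(s)$ when $p>0$.

Splitting gives the conditional factorization
$$\mathbb E\Big[e^{-\beta'L-\beta(T_0-L)}\big(Y_{T_0-}/\overline Y\big)^s\,\Big|\,S,\Delta_A,\Delta_B\Big]
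=\mathbb E\big[e^{-\beta'M^\alpha A}\,\big|\,S,\Delta_A\big]\;\mathbb E\big[e^{-\beta M^\alpha B-sR}\,\big|\,\Delta_B\big]\Big|_{M=\overline Y}.\tag{2}$$
The problem is to compute the two factors.

### Previous results

The best known result is Vidmar's theorem [16, Theorem 4.10]. It computes both factors when $X$ has no positive jumps and $s=0$, using Patie's first passage formula [10]. Including $Y_{T_0-}$ is left open there as Question 1.3.

Further exit and drawdown identities are due to Li and Palmowski [9] and to Vidmar [17]. Véchambre [15] studies functionals like $B$. All of these require one-sided jumps.

For two-sided jumps, Patie and Savov [11] found the marginal law of $T_0$. Chaumont, Kyprianou, Pardo and Rivero [2] described the ladder process of $Y$ through excursion measures. Chaumont, Leżaj and Palmowski [3] treat the moments of $Y_t$. I know of no earlier computation of the factors in (2) for processes with two-sided jumps.

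### What is new

* Theorem 1 determines both factors for **every** $X$, including the jumps at the maximum and at absorption.
* Theorem 2 writes their transforms as ratios of entire functions built from $\phi_\pm$, whenever $|\Psi(i\xi)|$ grows at least like a positive power of $|\xi|$.
* Theorem 3 gives power series as explicit as those of [16] when $\phi_+$ or $\phi_-$ is rational with simple zeros. The jumps in the other direction are arbitrary.
* Corollary 4 answers Question 1.3 of [16].

The proofs use Kac's moment method and the classical factorization of the half-line Green operator. The kernel in Theorem 2 resembles the Cauchy kernels of integrable probability (see, e.g., [14]). Area generating functions like those in Theorem 1 have been studied for lattice paths (see, e.g., [12]).

## 2. Results

### 2.1. Arbitrary Lévy processes

Let $\mu$ be the image of $U_+(du)\,e^{-\alpha v}U_-(dv)$ under $(u,v)\mapsto v-u$. Its mass is $1/\kappa$, where $\kappa=\phi_-(\alpha)$. Let $Z$ be a random walk with step law $\kappa\mu$, started at $x$ under $\mathbf E_x$. For $x,r,s\ge0$ and $|\beta|<\kappa$, define
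$$\mathcal M(x,r;\beta)=\sum_{n\ge0}(-\beta/\kappa)^n\,\mathbf E_{-x}\big[e^{\alpha(Z_1+\dots+Z_n)+rZ_n};\ Z_1,\dots,Z_n\le0\big],$$
$$\mathcal N(x,s;\beta)=\sum_{n\ge0}(-\beta/\kappa)^n\,\mathbf E_{x}\big[e^{-\alpha(Z_0+\dots+Z_{n-1})-sZ_n};\ Z_1,\dots,Z_n>0\big].$$
These are the area generating functions of the negative and positive meanders of the same walk. To describe the jumps at the maximum, put
$$H(x,s;\beta)=\mathbb E\Big[\exp\Big(-\beta\int_0^\zeta e^{-\alpha(x-X_t)}dt-s(x-X_\zeta)\Big);\ S<x\Big],$$
$$\hat H(x,r;\beta)=\mathbb E\int_0^\zeta\exp\Big(-\beta\int_0^te^{-\alpha(x+X_u)}du-r(x+X_t)\Big)\mathbf 1_{\{x+\underline X_t\ge0\}}\,dt .$$
Let $\theta=0$ if $X$ is compound Poisson (or zero), and $\theta=U_+(\{0\})$ otherwise.

**Theorem 1.** *The following hold for every $X$.*

*(i) The four left sides below are analytic in $\operatorname{Re}\beta>-\kappa$, and for $|\beta|<\kappa$,*
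$$\mathbb Ee^{-\beta A-rS}=\frac{\mathcal M(0,r;\beta)}{\phi_+(r)},\qquad \hat H(x,r;\beta)=\frac1{\phi_+(r)}\int_{[0,x]}\mathcal M(x-v,r;\beta)\,U_-(dv),$$
$$\mathbb Ee^{-\beta B-sR}=\chi(s)\,\mathcal N(0,s;\beta),\qquad H(x,s;\beta)=\chi(s)\int_{[0,x)}\mathcal N(x-u,s;\beta)\,U_+(du).$$

*(ii) For Borel $f\ge0$, with $S'\sim U_+$ independent of $Z$,*
$$\mathbb E[A^nf(S)]=n!\,\kappa^{-n}\,\mathbf E_0\big[e^{\alpha(Z_1+\dots+Z_n)}f(S'-Z_n);\ Z_1,\dots,Z_n\le0\big].$$

*(iii) On $x>0$, for $\beta\ge0$,*
$$\mathbb E[e^{-\beta A-rS};\Delta_A\in dx]=\theta\,\hat H(x,r;\beta)\,\nu(dx),$$
$$\mathbb E[e^{-\beta B-sR};\Delta_B\in dx]=U_-(\{0\})\,H(x,s;\beta)\,\nu(-dx).$$

The contributions of $\{\Delta_A=0\}$ and $\{\Delta_B=0\}$ follow by subtraction. So the theorem determines the law of $(L,\overline Y,Y_{L-},J,T_0-L,Y_{T_0-})$.

The restriction $|\beta|<\kappa$ can be removed. If $F(\beta)=\sum_n(-\beta)^nf_n$ extends analytically to $\operatorname{Re}\beta>-\kappa$, mapping that half-plane onto the unit disc gives
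$$F(\beta)=f_0+\sum_{n\ge1}\Big(\frac{\beta}{\beta+2\kappa}\Big)^n\sum_{k=1}^n\binom{n-1}{k-1}(-2\kappa)^kf_k\qquad\text{for all }\beta\ge0 .$$
This also applies to the conditional transforms in (2), because $\mathbb Ee^{cA}$ and $\mathbb Ee^{cB}$ are finite for $c<\kappa$.

### 2.2. Determinantal formulas

For $\xi\in\mathbb R$, set
$$w(\xi)=\frac1{\phi_+(\frac\alpha2+i\xi)\,\phi_-(\frac\alpha2-i\xi)},\qquad \gamma_s(\xi)=\frac{s-\frac\alpha2+i\xi}{s+\frac\alpha2+i\xi}.$$
Both functions are bounded. For $v\in L^1(\mathbb R)$, define the entire function
$$\tau[v](\beta)=\sum_{n\ge0}\frac1{n!}\Big(\frac{\beta}{2\pi\alpha}\Big)^n\int_{\mathbb R^n}\prod_{i<j}\frac{(\xi_i-\xi_j)^2}{(\xi_i-\xi_j)^2+\alpha^2}\ \prod_{j=1}^nv(\xi_j)\,d\xi_j .$$
For bounded $v\in L^m(\mathbb R)$, with $m\ge2$ an integer, let $\tau_m[v](\beta)=\det_m(1+\beta Q_v)$. Here $\det_m$ is the regularized determinant [13, Chapter 9], and $Q_v$ is the operator on $L^2(\mathbb R)$ with kernel
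$$Q_v(\xi,\xi')=\frac{v(\xi')}{2\pi\,(\alpha+i(\xi-\xi'))}.$$

**Theorem 2.** *Let $(F,\gamma)$ be any row of this table.*

| $F(\beta)$ | $F(0)$ | $\gamma$ |
|---|---|---|
| $\mathbb Ee^{-\beta A-rS}$ | $1/\phi_+(r)$ | $\overline{\gamma_r}$ |
| $\mathbb Ee^{-\beta B-sR}$ | $\chi(s)$ | $\gamma_s$ |
| $\int_0^\infty e^{-rx}H(x,s;\beta)\,dx$, $r>0$ | $\chi(s)/[(r+s)\phi_+(r)]$ | $\gamma_s\overline{\gamma_r}$ |
| $\int_0^\infty e^{-sx}\hat H(x,r;\beta)\,dx$, $s>0$ | $1/[(r+s)\phi_+(r)\phi_-(s)]$ | $\gamma_s\overline{\gamma_r}$ |

*(a) If $w\in L^1$, then for $\operatorname{Re}\beta\ge0$ we have $\tau[w](\beta)\ne0$ and*
$$\frac{F(\beta)}{F(0)}=\frac{\tau[w\gamma](\beta)}{\tau[w](\beta)} .$$

*(b) If $w\in L^m$ for an integer $m\ge2$, then for $\operatorname{Re}\beta\ge0$ we have $\tau_m[w](\beta)\neq0$ and*
$$\frac{F(\beta)}{F(0)}=e^{\Pi(\beta)}\,\frac{\tau_m[w\gamma](\beta)}{\tau_m[w](\beta)} .$$
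*Here $\Pi$ is the Taylor polynomial of degree $m-1$ of $\log(F/F(0))$, which Theorem 1 provides.*

*(c) For every $X$, each Taylor coefficient of $F/F(0)$ is the limit, as $\varepsilon\downarrow0$, of that of $\tau[w_\varepsilon\gamma]/\tau[w_\varepsilon]$, where $w_\varepsilon(\xi)=w(\xi)(1+\varepsilon(\frac\alpha2+i\xi))^{-2}$.*

The hypotheses can be checked on $\Psi$. For $a>0$, a Bernstein function satisfies
$$|\phi(a+i\xi)-\phi(i\xi)|\le\phi(a)\le|\phi(a+i\xi)|.$$
Hence $|w(\xi)|\le \mathrm{const}/(1+|\Psi(i\xi)|)$. So (a) applies whenever $X$ has a Gaussian part, and (b) applies whenever $|\Psi(i\xi)|$ grows at least like a positive power. Every process considered in [16] has $w\in L^2$, because there $\phi_+$ is affine and nonconstant.

*Example.* Let $Y$ be an $\alpha$-stable process with two-sided jumps and positivity parameter $\varrho$, absorbed on leaving $(0,\infty)$. With the normalization of [5] and $z=\frac\alpha2+i\xi$,
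$$w(\xi)=\frac{\Gamma(\alpha(1-\varrho)+z)\,\Gamma(1+\alpha\varrho-z)}{\Gamma(\alpha+z)\,\Gamma(1+\alpha-z)}=O(|\xi|^{-\alpha}).$$
Thus (a) applies for $\alpha>1$, and (b) applies for every $\alpha$.

### 2.3. Closed forms

Assume that $X$ is not compound Poisson and that, for one choice of sign,
$$U_\pm(dx)=c_0\,\delta_0(dx)+\sum_{j=1}^Nc_je^{-\rho_jx}\,dx.\tag{R$_\pm$}$$
Here $N\ge1$, the $\rho_j$ are distinct complex numbers with $\operatorname{Re}\rho_j\ge0$, and $c_1,\dots,c_N\neq0$.

Non-monotone spectrally negative processes satisfy (R$_+$) with $N=1$. By Lewis and Mordecki [8], (R$_+$) also holds when the positive jumps have finite nonzero intensity and a rational Laplace transform, provided the zeros of $\Psi$ in the right half-plane are simple. Finite mixtures of exponentials are an example. The negative jumps are arbitrary. Condition (R$_-$) is the mirror image.

Under (R$_\pm$), write $\phi=\phi_\mp$ and
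$$\frac1{\phi_\pm(-\lambda)}=\frac{q(\lambda)}{P(\lambda)},\qquad P(\lambda)=\prod_{j=1}^N(\rho_j-\lambda),\qquad \deg q\le N .$$
Then $\Psi(\pm\lambda)=-P(\lambda)\phi(\lambda)/q(\lambda)$ continues the exponent to $\operatorname{Re}\lambda>0$. Define
$$b_k(\lambda)=\prod_{l=1}^k\frac1{\Psi(\pm(\lambda+l\alpha))},\qquad a_k(\lambda)=\frac{q(\lambda)}{q(\lambda+k\alpha)}\,b_k(\lambda),\qquad \mathcal I_\lambda(t)=\sum_{k\ge0}b_k(\lambda)t^k,$$
where the factor $q(\lambda+k\alpha)$ in $a_k$ is cancelled. For distinct $\lambda_1,\dots,\lambda_n$, define the symmetric function
$$\Theta(\lambda_1,\dots,\lambda_n;\beta)=\sum_{k_1,\dots,k_n\ge0}\ \prod_{i<j}\frac{\lambda_i-\lambda_j+\alpha(k_i-k_j)}{\lambda_i-\lambda_j}\ \prod_{i=1}^na_{k_i}(\lambda_i)\beta^{k_i},$$
with $\Theta=1$ if $n=0$.

Let $\rho=(\rho_1,\dots,\rho_N)$, and let $\rho^j$ be $\rho$ with $\rho_j$ removed. Put
$$\mathcal W(s;\beta)=\frac{\Theta(s,\rho;\beta)}{\Theta(\rho;\beta)},\qquad
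\mathcal V(x;\beta)=\sum_{j=1}^Nc_je^{-\rho_jx}\,\mathcal I_{\rho_j}(\beta e^{-\alpha x})\,\frac{\Theta(\rho^j;\beta)}{\Theta(\rho;\beta)},$$
$$\mathcal H(x,s;\beta)=\frac{q(s)}{P(s)}e^{-sx}\,\mathcal I_s(\beta e^{-\alpha x})+\sum_{j=1}^N\frac{c_je^{-\rho_jx}}{s-\rho_j}\,\mathcal I_{\rho_j}(\beta e^{-\alpha x})\,\frac{\Theta(s,\rho^j;\beta)}{\Theta(\rho;\beta)} .$$

We assume $\rho_i-\rho_j\notin\alpha\mathbb N$. In $\mathcal W$ and $\mathcal H$ we also assume $\rho_j-s\notin\alpha\mathbb N_0$. As in [16], the excluded cases are obtained as limits, since the probabilistic transforms are continuous in $\alpha$ and $s$.

**Theorem 3.** *The series $\mathcal I$ and $\Theta$ are entire. For $\operatorname{Re}\beta\ge0$ we have $\Theta(\rho;\beta)\ne0$, and the following hold, with $x>0$ in $H$ and $\hat H$.*

*Under* (R$_+$):
$$\mathbb E[e^{-\beta A};S\in dx]=c_0\delta_0(dx)+\mathcal V(x;\beta)\,dx,$$
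$$\mathbb Ee^{-\beta B-sR}=\chi(s)\,\mathcal W(s;\beta),\qquad H(x,s;\beta)=\chi(s)\,\mathcal H(x,s;\beta).$$

*Under* (R$_-$):
$$\mathbb Ee^{-\beta A-rS}=\frac{\mathcal W(r;\beta)}{\phi_+(r)},\qquad \hat H(x,r;\beta)=\frac{\mathcal H(x,r;\beta)}{\phi_+(r)} .$$
*In this case, if $p>0$, then*
$$\mathbb E[e^{-\beta B};R\in dx]=p\,\big(c_0\delta_0(dx)+\mathcal V(x;\beta)\,dx\big).$$
*If $p=0$, then one $\rho_j$ is $0$, and $\mathbb Ee^{-\beta B}=\Theta(\rho^j;\beta)/\Theta(\rho;\beta)$ for this $j$.*

For instance, under (R$_+$) and for $M>y_0$,
$$\mathbb E[e^{-\beta L}\mid\overline Y=M]=\frac{\sum_jc_j\,(y_0/M)^{\rho_j}\,\mathcal I_{\rho_j}(\beta y_0^\alpha)\,\Theta(\rho^j;\beta M^\alpha)}{\Theta(\rho;\beta M^\alpha)\,\sum_jc_j\,(y_0/M)^{\rho_j}} .$$

**Corollary 4 (answer to [16, Question 1.3]).** *Let $X$ be spectrally negative and not monotone, with Laplace exponent $\psi=\Psi+p$. Let $p>0$, and let $\Phi>0$ solve $\psi(\Phi)=p$. Put $\Xi=Y_{T_0-}/(J\overline Y)$ and $\eta=\beta\overline Y^\alpha$. For $\beta,\beta',s\ge0$ with $\Phi-s\notin\alpha\mathbb N_0$,*
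$$\mathbb E\big[e^{-\beta'L-\beta(T_0-L)}\,\Xi^s\,\big|\,\overline Y,J\big]=\frac{\mathcal I_\Phi(\beta'y_0^\alpha)}{\mathcal I_\Phi(\beta'\overline Y^\alpha)}\cdot\mathcal E .$$
*If $X$ has infinite variation, then $J=1$ and*
$$\mathcal E=\frac{p}{\Phi\,(p-\psi(s))}\Big[(\Phi-s)\,\mathcal I_s(\eta)+\alpha\eta\Big(\frac{\mathcal I_s(\eta)\,\mathcal I_\Phi'(\eta)}{\mathcal I_\Phi(\eta)}-\mathcal I_s'(\eta)\Big)\Big].$$
*If $X$ has finite variation, then $\mathcal E=1$ on $\{J=1\}$, and on $\{J<1\}$,*
$$\mathcal E=\frac p{p-\psi(s)}\cdot\frac{\mathcal I_s(\eta J^\alpha)-J^{\Phi-s}\,\mathcal I_\Phi(\eta J^\alpha)\,\mathcal I_s(\eta)/\mathcal I_\Phi(\eta)}{1-J^\Phi}.$$

At $s=0$ these are the factors of [16, Theorem 4.10].

## 3. Proof of Theorem 1

Write $e_\lambda(x)=e^{-\lambda x}$. Let $\omega$ denote both $e_\alpha$ and multiplication by $e_\alpha$. On Borel functions on $[0,\infty)$, define
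$$C_+f(x)=\int_{[0,x)}f(x-u)\,U_+(du),\qquad C_-f(x)=\int_{[0,x]}f(x-v)\,U_-(dv),$$
$$D_\pm f(x)=\int f(x+u)\,U_\pm(du),$$
$$Gf(x)=\mathbb E\int_0^\zeta f(x-X_t)\mathbf 1_{\{\overline X_t<x\}}dt,\qquad \hat Gf(x)=\mathbb E\int_0^\zeta f(x+X_t)\mathbf 1_{\{x+\underline X_t\ge0\}}dt .$$

By time reversal, $(-\underline X_t,X_t-\underline X_t)$ has the law of $(\overline X_t-X_t,\overline X_t)$. So (1) gives $G=C_+D_-$ and $\hat G=C_-D_+$.

Set $K=D_-\omega C_+$ and $\hat K=D_+\omega C_-$. By the definition of $\mu$,
$$Kf(x)=e^{-\alpha x}\int f(x+y)\mathbf 1_{\{x+y>0\}}\,\mu(dy),\qquad
\hat Kf(x)=\int e^{-\alpha(x-y)}f(x-y)\mathbf 1_{\{x-y\ge0\}}\,\mu(dy).\tag{3}$$
Both operators have norm at most $1/\kappa$ on bounded functions. Iterating (3) gives
$$\mathcal N(\cdot,s;\beta)=\sum_n(-\beta K)^ne_s,\qquad \mathcal M(\cdot,r;\beta)=\sum_n(-\beta\hat K)^ne_r.\tag{4}$$

**Step 1: locating $g$.** For fixed $x\ge0$,
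$$\{S<x\}=\{X_u<x\text{ for all }u<\zeta\}\quad\text{a.s.}\tag{5}$$
Indeed, on $\{S\ge x\}$ the first passage times above $x-1/n$ increase to a finite limit. By independence, this limit is a.s. smaller than $\zeta$. By quasi-left-continuity, $X\ge x$ at that time.

On $\{t<\zeta\}$, put $S^{(t)}=\sup_{t\le u<\zeta}X_u-X_t$ and $E_t=\{S^{(t)}<\overline X_t-X_t\}$. Clearly $E_t$ implies $g\le t$.

Conversely, suppose $g<t$. Then $X_u<\overline X_t$ for all $u\in[t,\zeta)$, since at the first violation we would have $X_u=\overline X_u$. By (5) and the Markov property, $E_t$ then holds a.s.

Hence, for almost every $t$, the events $\{g<t\}$ and $E_t$ agree a.s. on $\{t<\zeta\}$. The argument also shows that $\overline X_g=S$.

**Step 2: after the maximum.** Let
$$H_n(x)=\frac1{n!}\,\mathbb E\Big[\Big(\int_0^\zeta\omega(x-X_t)\,dt\Big)^ne^{-s(x-X_\zeta)};\ S<x\Big].$$
Since $S$ and $R$ are independent, $H_0=\chi(s)C_+e_s$. Order the $n$ integration times and apply the Markov property at the first. This gives $H_n=G\omega H_{n-1}$, and therefore
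$$H_n=\chi(s)\,C_+K^ne_s.\tag{6}$$

For $n\ge1$,
$$\frac{B^n}{n!}=\int_g^\zeta\omega(S-X_t)\,\frac1{(n-1)!}\Big(\int_t^\zeta\omega(S-X_u)\,du\Big)^{n-1}dt .$$
By Step 1 we may replace the condition $t>g$ by $E_t$, on which $S=\overline X_t$. The Markov property at $t$ and the definition of $U_-$ now give
$$\frac1{n!}\,\mathbb E[B^ne^{-sR}]=\int\omega H_{n-1}\,dU_-=\chi(s)\,K^ne_s(0).\tag{7}$$

**Step 3: before the maximum.** For Borel $f\ge0$, let
$$\hat H_n(x)=\frac1{n!}\,\mathbb E\int_0^\zeta\Big(\int_0^t\omega(x+X_u)\,du\Big)^nf(x+X_t)\mathbf 1_{\{x+\underline X_t\ge0\}}\,dt .$$
As in Step 2,
$$\hat H_n=(\hat G\omega)^n\hat Gf=C_-\hat K^nD_+f.\tag{8}$$

Expand $A^n/n!$ according to the last integration time $t<g$. By Step 1, replace $t<g$ by the conditions $t<\zeta$ and $S^{(t)}\ge\overline X_t-X_t$. Then $S=X_t+S^{(t)}$. Given $t<\zeta$, the variable $S^{(t)}$ has law $U_+$ and is independent of the past.

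Condition on $S^{(t)}=x$. The reversed process $\tilde X_u=X_t-X_{(t-u)-}$, $u\le t$, has the law of $X$. We have $S-X_{(t-u)-}=x+\tilde X_u$ and $S=x+\tilde X_t$. The constraint becomes $x+\inf_{u\le t}\tilde X_u\ge0$. Therefore, for $n\ge1$,
$$\frac1{n!}\,\mathbb E[A^nf(S)]=\int\omega\hat H_{n-1}\,dU_+=\hat K^nD_+f(0).\tag{9}$$

The outer equalities in (7) and (9) are trivial for $n=0$. Formulas (9) and (3) give (ii).

Now take $f=e_r$, so that $D_+f=e_r/\phi_+(r)$. The quantities in (6)–(9) are $O(\kappa^{-n})$. The corresponding positive measures therefore have exponential moments of every order below $\kappa$. Summing over $n$ and using (4) gives (i).

**Step 4: the jump out of the maximum.** Let $\Lambda$ be the set of $t>0$ with $\sup\{u<t:X_u=\overline X_u\}=t$. This set is predictable, and $X_{t-}=\overline X_{t-}$ on it. It differs from $\{t:X_t=\overline X_t\}$ by a countable set, so
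$$\mathbb E\int_0^\zeta\mathbf 1_\Lambda(t)\,dt=U_-(\{0\}).$$

For $x>0$, we have $g=t$ and $\Delta_B=x$ exactly when $t\in\Lambda$, $t<\zeta$, $X$ jumps by $-x$ at $t$, and $X_u-X_t<x$ for all $u\in[t,\zeta)$. Apply the strong Markov property at the jump times, then (5), and then the compensation formula. This gives the second identity in (iii).

**Step 5: the jump into the maximum.** By Step 4, $\Delta_B>0$ implies $\Delta_A=0$. So for $x>0$, we have $g=t$ and $\Delta_A=x$ exactly when $t<\zeta$, $X$ jumps by $x\ge\overline X_{t-}-X_{t-}$ at $t$, and $X_u<X_t$ for all $u\in(t,\zeta)$.

The last event has conditional probability $\mathbb P(g=0)$. The compensation formula and the time reversal of Step 3, now with $S=X_{t-}+x$, give the first identity in (iii) with $\mathbb P(g=0)$ in place of $\theta$.

If $X$ is compound Poisson, then $g>0$. Otherwise the resolvent measures of $X$ have no atoms [1, Proposition I.15]. Step 1 then gives
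$$\mathbb E[g;S=0]\le\int U_+(dx)\int_0^\infty e^{-pt}\,\mathbb P(X_t=-x)\,dt=0 .$$
Since $g=0$ implies $S=0$, we get $\mathbb P(g=0)=U_+(\{0\})$. In both cases $\mathbb P(g=0)=\theta$. ∎

The next lemma will show that our denominators do not vanish.

**Lemma 5.** *Let $\operatorname{Re}\beta\ge0$ and let $\varphi$ be bounded and Borel. If $\varphi+\beta K\varphi=0$ on $(0,\infty)$, then $\varphi=0$ there. The same holds for $\hat K$ on $[0,\infty)$.*

*Proof.* The function $h=C_+\varphi$ satisfies $h+\beta G\omega h=0$. Also $(G\omega)^j|h|\le C_+K^j|\varphi|<\infty$ pointwise, which justifies the use of Fubini's theorem below.

Put $I_t=\int_0^t\omega(x-X_u)\,du$, and define $G_\beta$ like $G$ with the extra weight $e^{-\beta I_t}$. The identity
$$1-e^{-\beta I_t}=\beta\int_0^te^{-\beta I_u}\,\omega(x-X_u)\,du$$
and the Markov property give $G\omega h=G_\beta\,\omega\,(h+\beta G\omega h)=0$. Hence $h=0$, and $\varphi=-\beta D_-\omega h=0$.

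The proof for $\hat K$ is the same, with $h=C_-\varphi$ and $\hat G$. ∎

## 4. Proof of Theorem 2

By Theorem 1 and (4), $F$ is analytic in $\operatorname{Re}\beta>-\kappa$, and $F(\beta)/F(0)=\sum_n(-\beta)^nf_n$ near $0$. In the four rows, $f_n$ equals respectively
$$\hat K^ne_r(0),\qquad K^ne_s(0),\qquad (r+s)\int_0^\infty e_r\,K^ne_s\,dx,\qquad (r+s)\int_0^\infty e_s\,\hat K^ne_r\,dx.\tag{10}$$

**Step 1: contour integrals.** Assume $w\in L^1$. Write $z=\frac\alpha2+i\xi$ and $\sigma(dz)=w(\xi)\,d\xi/2\pi$. Since $\int e^{zy}\mu(dy)=w(\xi)$, Fourier inversion shows that $\mu$ has the density $y\mapsto\int e^{-zy}\sigma(dz)$.

Insert this density in (3). For $\operatorname{Re}\lambda\ge0$, Fubini's theorem gives
$$Ke_\lambda=\int\frac{e_{\alpha-z}}{\lambda+z}\,\sigma(dz),\qquad \hat Ke_\lambda=\int\frac{e_z}{\lambda+\alpha-z}\,\sigma(dz).$$
Let $\mathsf k(z,z')=1/(\alpha+z-z')$. Iterating, we obtain for $n\ge1$
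$$f_n=\int b(z_1)\,\mathsf k(z_1,z_2)\cdots\mathsf k(z_{n-1},z_n)\,a(z_n)\,d\sigma^{\otimes n}.\tag{11}$$
In row 1, row 2, and rows 3–4, the pair $(a(z),b(z))$ is respectively
$$\Big(1,\frac1{r+\alpha-z}\Big),\qquad\Big(\frac1{s+z},1\Big),\qquad\Big(\frac{r+s}{s+z},\frac1{r+\alpha-z}\Big).$$

**Step 2: a rank-one perturbation.** For a bounded kernel $\mathsf l$, let
$$\mathcal D(\mathsf l)=\sum_n\frac{\beta^n}{n!}\int\det[\mathsf l(z_i,z_j)]_{i,j\le n}\,d\sigma^{\otimes n}$$
be its Fredholm series. Cauchy's determinant formula gives
$$\det[\mathsf k(z_i,z_j)]_{i,j\le n}=\alpha^{-n}\prod_{i<j}\frac{(\xi_i-\xi_j)^2}{(\xi_i-\xi_j)^2+\alpha^2}.$$
Thus $\mathcal D(\mathsf k)=\tau[w]$.

Let $\mathsf k'(z,z')=\mathsf k(z,z')-a(z)b(z')$. The perturbation has rank one, so only terms with at most one factor $a(z_i)b(z_j)$ survive in $\det[\mathsf k'(z_i,z_j)]$. Separating the cycle that contains this factor and using (11) gives
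$$\mathcal D(\mathsf k')=\mathcal D(\mathsf k)\sum_{n\ge0}(-\beta)^nf_n .$$

On the other hand, direct computation shows that in the three cases $\mathsf k'(z,z')/\mathsf k(z,z')$ equals
$$\frac{r-z}{r+\alpha-z'},\qquad\frac{s-\alpha+z'}{s+z},\qquad\frac{(r-z)(s-\alpha+z')}{(s+z)(r+\alpha-z')}.$$
Each is a function of $z$ times a function of $z'$, and equals $\gamma(\xi)$ when $z'=z$. Taking these factors out of the rows and columns gives $\mathcal D(\mathsf k')=\tau[w\gamma]$. Therefore
$$\tau[w]\sum_n(-\beta)^nf_n=\tau[w\gamma]\tag{12}$$
as power series. Analytic continuation gives (a), apart from the nonvanishing.

**Step 3: smoothing.** Now let $X$ be arbitrary. Subtract $\varepsilon\Gamma_j$ from the $j$-th step of $Z$, where the $\Gamma_j$ are independent Gamma$(2,1)$ variables. This replaces $Z$ by a walk $Z^\varepsilon$, $\mu$ by a measure $\mu_\varepsilon$, and $w$ by $w_\varepsilon\in L^1$.

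Define $f_n^\varepsilon$ by (3) and (10), using $\mu_\varepsilon$. Steps 1 and 2 used only these formulas, so (12) holds for $f_n^\varepsilon$ and $w_\varepsilon$.

As $\varepsilon\downarrow0$ we have $Z_k^\varepsilon\uparrow Z_k$. Hence the indicators of $\{Z_k^\varepsilon>0\}$ and $\{Z_k^\varepsilon\le0\}$ converge to those of $\{Z_k>0\}$ and $\{Z_k\le0\}$, even when $Z_k=0$. Bounded convergence gives $f_n^\varepsilon\to f_n$. This proves (c).

**Step 4: regularized determinants.** The operator $Q_v$ is multiplication by $v$ followed by a Fourier multiplier. The symbol of the multiplier is a one-sided exponential, so it lies in every $L^m$. By the Kato–Seiler–Simon inequality [13, Theorem 4.1], the Schatten norm satisfies
$$\|Q_v\|_{\mathfrak S_m}\le\mathrm{const}\cdot\|v\|_{L^m},\qquad m\ge2 .$$
Hence $\tau_m[v]$ is entire. It vanishes at $\beta$ exactly when $1+\beta Q_v$ has a nontrivial kernel, and near $0$,
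$$\log\tau_m[v]=\sum_{n\ge m}\frac{(-1)^{n-1}\beta^n}{n}\operatorname{tr}Q_v^n .$$
For bounded $v\in L^1$, the cycle expansion of the Fredholm series gives the same coefficients for $\log\tau[v]$ in all degrees $n\ge2$.

Let $w\in L^m$. For $n\ge m$, the coefficient of $\beta^n$ in $\log\sum_j(-\beta)^jf_j^\varepsilon$ is therefore
$$\frac{(-1)^{n-1}}n\big(\operatorname{tr}Q_{w_\varepsilon\gamma}^n-\operatorname{tr}Q_{w_\varepsilon}^n\big).$$
Since $w_\varepsilon\to w$ in $L^m$, these traces converge to those for $w\gamma$ and $w$. By Step 3, $\log(F/F(0))$ and $\log(\tau_m[w\gamma]/\tau_m[w])$ have the same coefficients in all degrees $n\ge m$. Analytic continuation gives (b), apart from the nonvanishing.

**Step 5: no zeros in $\operatorname{Re}\beta\ge0$.** If $w\in L^1$, then $w\in L^2$, and $\tau[w]$ differs from $\tau_2[w]$ by an exponential factor. So it suffices to treat $\tau_m[w]$.

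Put $\tilde\mu(dy)=e^{\alpha y/2}\mu(dy)$. Under the Fourier transform $f\mapsto\int e^{-i\xi x}f(x)\,dx$, the operator $Q_w$ corresponds to
$$\tilde Kf(x)=\mathbf 1_{\{x>0\}}\,e^{-\alpha x}\int f(x+y)\,\tilde\mu(dy).$$
Suppose $f\in L^2$ and $f=-\beta\tilde Kf$. Since $w^m\in L^1$, the finite measure $\tilde\mu^{*m}$ has a bounded density, which therefore lies in $L^2$.

It follows that $(-\beta\tilde K)^mf$ is a bounded version of $f$ that does not depend on the version we started from. This version satisfies $f=-\beta\tilde Kf$ everywhere, so it is $O(e^{-\alpha x})$.

Then $\varphi(x)=e^{\alpha x/2}f(x)$ is bounded, and by (3) it solves $\varphi+\beta K\varphi=0$ on $(0,\infty)$. Lemma 5 gives $f=0$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

Since $X$ is not compound Poisson, (1) gives
$$c_0\,U_\mp(\{0\})\le\int_0^\infty e^{-pt}\,\mathbb P(X_t=0)\,dt=0.\tag{13}$$
We treat both signs together. Put
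$$Cf(x)=\int_{[0,x]}f(x-u)\,U_\pm(du),\qquad D=D_\mp,\qquad K_*=D\omega C,\qquad \ell=\sum_{j=1}^Nc_je_{\rho_j}.$$
Under (R$_-$), $C=C_-$ and $K_*=\hat K$. Under (R$_+$), $Cf$ and $C_+f$ differ only at $x=0$, by $c_0f(0)$. So $K_*=K$ by (13).

**Step 1: two identities.** The coefficients satisfy
$$a_{k+1}(\lambda)=-\frac{q(\lambda+k\alpha)}{P(\lambda+(k+1)\alpha)\,\phi(\lambda+(k+1)\alpha)}\,a_k(\lambda).\tag{14}$$
The modulus of the multiplier tends to $c_0U_\mp(\{0\})=0$. The same holds for $b_k$. Hence $\mathcal I$ and $\Theta$ are entire.

For $\lambda\in\{s,\rho_1,\dots,\rho_N\}$, the function
$$\mathcal J_\lambda=\sum_ka_k(\lambda)\beta^ke_{\lambda+k\alpha}$$
is therefore smooth on $[0,\infty)$, and it and all its derivatives are bounded.

Let $\partial=-d/dx$, so that $\partial e_\lambda=\lambda e_\lambda$. Then
$$q(\partial)\mathcal J_\lambda(x)=q(\lambda)\,e^{-\lambda x}\,\mathcal I_\lambda(\beta e^{-\alpha x}).\tag{15}$$
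Since $D\omega e_\lambda=e_{\lambda+\alpha}/\phi(\lambda+\alpha)$, recursion (14) gives the first identity:
$$P(\partial)\mathcal J_\lambda+\beta D\omega\,q(\partial)\mathcal J_\lambda=P(\lambda)\,e_\lambda.\tag{16}$$

Next, let $f$ be a linear combination of the $\mathcal J_\lambda$ with $f(0)=\dots=f^{(N-2)}(0)=0$. The second identity is
$$q(\partial)f=CP(\partial)f+f^{(N-1)}(0)\,\ell.\tag{17}$$
To prove it, write $\delta=f^{(N-1)}(0)$ and let $\mathcal L$ denote the Laplace transform. The transforms of $P(\partial)f$ and $q(\partial)f$ are
$$P(-z)\mathcal Lf(z)-\delta\qquad\text{and}\qquad q(-z)\mathcal Lf(z)-c_0\delta .$$
The operator $C$ multiplies transforms by $q(-z)/P(-z)=c_0+\mathcal L\ell(z)$. So the two sides of (17) have the same transform, and both are continuous.

**Step 2: Wronskians.** Multilinearity and Vandermonde's formula give
$$\det\big[\partial^{\,i-1}\mathcal J_{\lambda_j}(0)\big]_{i,j\le n}=\Theta(\lambda_1,\dots,\lambda_n;\beta)\prod_{i<j}(\lambda_j-\lambda_i).\tag{18}$$

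Suppose $\Theta(\rho;\beta)=0$ with $\operatorname{Re}\beta\ge0$. Then some nontrivial combination $f=\sum_jd_j\mathcal J_{\rho_j}$ has $f(0)=\dots=f^{(N-1)}(0)=0$. By (16) and (17), $\varphi=P(\partial)f$ solves $\varphi+\beta K_*\varphi=0$. Lemma 5 gives $P(\partial)f=0$, and the zero initial data force $f=0$.

Let $a$ be the least real part of a $\rho_j$ with $d_j\ne0$. As $x\to\infty$, $e^{ax}f(x)$ is a nonzero trigonometric sum plus $o(1)$. This contradicts $f=0$. Hence $\Theta(\rho;\beta)\neq0$.

By analytic continuation, it now suffices to prove the formulas for small $|\beta|$. The identities between measures are continued after taking Laplace transforms in $x$.

**Step 3: the formulas with $\mathcal W$ and $\mathcal H$.** Choose $d_j(\beta)$ so that
$$f=\frac{\mathcal J_s}{P(s)}+\sum_jd_j(\beta)\,\mathcal J_{\rho_j}$$
has $f(0)=\dots=f^{(N-1)}(0)=0$. By (16) and (17), $\varphi=P(\partial)f$ satisfies
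$$\varphi+\beta K_*\varphi=e_s,\qquad C\varphi=q(\partial)f .$$
For $|\beta|<\kappa$ the bounded solution is unique. By (4), $\varphi=\mathcal N(\cdot,s;\beta)$ under (R$_+$), and $\varphi=\mathcal M(\cdot,s;\beta)$ under (R$_-$).

We have $\varphi(0)=f^{(N)}(0)$. By Cramer's rule and (18), this equals $\Theta(s,\rho;\beta)/\Theta(\rho;\beta)$ times a constant independent of $\beta$. At $\beta=0$ we have $\varphi(0)=1$, so $\varphi(0)=\mathcal W(s;\beta)$.

Cramer's rule also gives
$$d_j(\beta)=d_j(0)\,\frac{\Theta(s,\rho^j;\beta)}{\Theta(\rho;\beta)} .$$
At $\beta=0$,
$$q(\partial)f=Ce_s=\frac{q(s)}{P(s)}\,e_s+\sum_j\frac{c_j}{s-\rho_j}\,e_{\rho_j},$$
so $d_j(0)q(\rho_j)=c_j/(s-\rho_j)$. By (15), $C\varphi=\mathcal H(\cdot,s;\beta)$. Theorem 1(i) now gives all four formulas involving $\mathcal W$ and $\mathcal H$.

**Step 4: the formulas with $\mathcal V$.** Let $G'=\hat G$ under (R$_+$), and $G'=G$ under (R$_-$). Define measures $V_n$ by
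$$V_n(h)=\int(\omega G')^nh\,dU_\pm,\qquad\text{and put}\quad V=\sum_n(-\beta)^nV_n .$$
Under (R$_+$), (9) says that $V=\mathbb E[e^{-\beta A};S\in\cdot\,]$. Under (R$_-$), we have $V_n(h)=K^nD_-h(0)$, so
$$V(e_s)=\mathcal N(0,s;\beta)/\phi_-(s),\qquad s>0.\tag{19}$$

By Fubini's theorem, $G'$ and $CD$ are adjoint with respect to Lebesgue measure. By (13), the atom $c_0\delta_0$ contributes nothing to $V_n$ for $n\ge1$. For such $n$, the measure $V_n$ therefore has density
$$(CD\omega)^n\ell=CK_*^{n-1}D\omega\ell .$$
Consequently $V=c_0\delta_0+(\ell+C\varphi)\,dx$, where $\varphi$ is the unique bounded solution of
$$\varphi+\beta D\omega(\ell+C\varphi)=0.\tag{20}$$

Choose $f=\sum_jd_j(\beta)\mathcal J_{\rho_j}$ with $f(0)=\dots=f^{(N-2)}(0)=0$ and $f^{(N-1)}(0)=1$. By (16) and (17), $\varphi=P(\partial)f$ solves (20), and $\ell+C\varphi=q(\partial)f$.

Cramer's rule gives $d_j(\beta)=d_j(0)\,\Theta(\rho^j;\beta)/\Theta(\rho;\beta)$. At $\beta=0$ we have $q(\partial)f=\ell$, so $d_j(0)q(\rho_j)=c_j$. By (15),
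$$V=c_0\delta_0+\mathcal V(x;\beta)\,dx .$$
This completes case (R$_+$). Under (R$_-$) with $p>0$, (19) and Theorem 1 give $\mathbb Ee^{-\beta B-sR}=pV(e_s)$, as required.

Finally, assume (R$_-$) with $p=0$. Then $1/\phi_-$ has a pole at $0$, so some $\rho_j=0$. As $s\downarrow0$,
$$\phi_-(s)\sim\frac{s}{c_j},\qquad V(e_s)=\frac{c_j}{s}\,\frac{\Theta(\rho^j;\beta)}{\Theta(\rho;\beta)}+O(1).$$
Letting $s\downarrow0$ in (19) gives $\mathbb Ee^{-\beta B}=\mathcal N(0,0;\beta)=\Theta(\rho^j;\beta)/\Theta(\rho;\beta)$. ∎

**Proof of Corollary 4.** Here $S$ is exponential with rate $\Phi$. So (R$_+$) holds with $N=1$, $c_0=0$, $c_1=\rho_1=\Phi$ and $q\equiv\Phi$. Hence $a_k=b_k$ and $\Theta(\lambda;\beta)=\mathcal I_\lambda(\beta)$. Moreover,
$$\chi(s)=\frac{p\,(\Phi-s)}{\Phi\,(p-\psi(s))},\qquad
\Theta(s,\Phi;\beta)=\Big[\mathcal I_s\mathcal I_\Phi+\frac{\alpha\beta}{\Phi-s}\big(\mathcal I_s\mathcal I_\Phi'-\mathcal I_s'\mathcal I_\Phi\big)\Big](\beta).$$
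Also $\Delta_A=0$ and $\Xi=e^{-(R-\Delta_B)}$.

The first factor in (2) is $\mathcal V(S;\beta'\overline Y^\alpha)/\mathcal V(S;0)$, which is the stated ratio.

In the infinite variation case, $U_-(\{0\})=1/\phi_-(\infty)=0$. So $\Delta_B=0$ and $\mathcal E=\chi(s)\mathcal W(s;\eta)$.

In the finite variation case with drift $\mathsf d$, we have $U_-(\{0\})=1/(\Phi\mathsf d)$. On $\{\Delta_B=x\}$ with $x>0$, Theorem 1(iii) gives
$$\mathcal E=\frac{e^{sx}H(x,s;\eta)}{H(x,0;0)}=\frac{e^{sx}\,\chi(s)\,\mathcal H(x,s;\eta)}{1-e^{-\Phi x}},$$
which is the stated expression.

It remains to treat $\{J=1\}$. By Step 1 of Section 3, $R=0$ implies $g=\zeta$ a.s., and hence $B=\Delta_B=0$. Since $\psi(\Phi)=p$,
$$\mathbb P(\Delta_B>0)+\mathbb P(R=0)=\frac1{\Phi\mathsf d}\Big(\int(1-e^{\Phi y})\,\nu(dy)+p\Big)=1 .$$
So $B=R=0$ a.s. on $\{J=1\}$, and $\mathcal E=1$ there. ∎
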